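# Exponentially localized rogue waves on resonance webs of a reduced generalized (3+1)-dimensional KP equation

Claude

*Autonomous unpublished manuscript*

## Abstract

Zhang, Chen and Tang found a rogue wave of a reduced (3+1)-dimensional KP equation: a lump that passes between two stripe solitons. We construct exact rogue waves of the same equation that differ from a fixed bounded solution by $O(e^{-\delta(|x|+|y|+|t|)})$. The background is a resonance web of stripe solitons and lump chains. On one web with three stripes, an explicit family reaches arbitrarily large heights. In rank one we classify all Grammian solutions with this localization and find the optimal decay rate. We also prove that no such Grammian solution exists over a pair of stripes. Finally, a single background of arbitrarily small amplitude carries exponentially localized rogue waves that approximate any prescribed Grammian solutions during any finite collection of disjoint time intervals.

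## 1. Introduction

A rogue wave rises from a background, reaches a large height and returns to that background. In two space dimensions it is hard to obtain this behavior together with localization in every direction. The lumps of the KPI equation [1, 2] and their higher-order versions [3] decay in space, but they persist for all time. The KPI solutions built from rogue waves of the nonlinear Schrödinger equation [4] are also rational.

Inelastic collisions give a way to make a lump disappear. Zhang, Chen and Tang [5] showed that one stripe soliton can release a lump and a second can absorb it, and they reported a peak about five times as high as the stripes. Stepanyants, Zakharov and Zakharov [6] put this solution in Grammian form and noted that a lump is eight times as high as a resonant stripe. Higher-order versions, and versions on periodic solitons, are given in [7, 8, 9]. In these constructions the transient wave comes from polynomial factors in the tau function. We know of no earlier KPI rogue wave that decays exponentially in both space variables and in time.

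The backgrounds used here are due to Lester, Gelash, Zakharov and Zakharov [10]. They described Grammian webs of lump chains and stripes by comparing the sizes of exponentials, and observed that polygonal cells of a web can appear and disappear. We build on that picture by adding terms that are exponentially small, relative to the web, in every direction of space-time.

We study the equation of [5],

$$
\left(u_t-uu_x-\tfrac13u_{xxx}+u_x\right)_x+u_{yy}-\tfrac23u_{zz}=0, \tag{1}
$$

under the same reduction $\partial_z=\partial_x$. Our aim is to obtain rogue waves with an exact background, exponential localization, and freely chosen height and shape.

Sec. 2 recalls the Grammian solutions. Sec. 3 proves the localization and gives an explicit family of every order. Sec. 4 proves a converse and shows why two stripes are not enough. Sec. 5 constructs rogue waves of prescribed shape, and Sec. 6 discusses the results.

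## 2. Grammian solutions of the reduced equation

The substitution $u=2U(x+z-t/3,\;y,\;-t/3)$ turns Eq. (1) into the KPI equation

$$
(U_t+6UU_x+U_{xxx})_x=3U_{yy}. \tag{2}
$$

From now on $p=(x,y,t)$ denotes the arguments of $U$. An *exponentially localized rogue wave* over a bounded solution $U_0$ is a solution $U\ne U_0$ with $|U-U_0|\le Ce^{-\delta|p|}$ on $\mathbb R^3$ for some $\delta>0$.

For $\lambda=a+\mathrm ib$ in the half-plane $\mathbb C_+=\{a>0\}$, put

$$
E_\lambda=e^{\lambda x+\mathrm i\lambda^2y-4\lambda^3t},\qquad v(\lambda)=(a,\,-2ab,\,12ab^2-4a^3).
$$

Then $|E_\lambda|=e^{v(\lambda)\cdot p}$, and the map $v$ is injective. For $S\subset\mathbb C_+$, let $\mathcal E(S)$ be the linear span of the functions $\partial_\mu^kE_\mu$ with $\mu\in S$ and $k\ge0$. Each element has a unique expression $\sum P_\mu(p)E_\mu$ with polynomials $P_\mu$. We call those $\mu$ with $P_\mu\neq0$ its *eigenvalues*. All elements satisfy $\psi_y=\mathrm i\psi_{xx}$ and $\psi_t=-4\psi_{xxx}$.

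We use the following known result [11], in the form stated in [10, Sec. 2]. For a column vector $\psi\in\mathcal E(\mathbb C_+)^N$, set

$$
G=\int_{-\infty}^x\psi\psi^\dagger\,dx',\qquad \tau=\det(I+G),\qquad U[\psi]=2(\ln\tau)_{xx}. \tag{3}
$$

Then $U[\psi]$ solves Eq. (2). It is real and smooth because $G\ge0$. We call it a *Grammian solution of rank at most $N$*.

One may replace $I$ by a constant matrix $C\ge0$ with $\det(C+G)>0$. The resulting solution is the limit of $U[(C+\varepsilon I)^{-1/2}\psi]$ as $\varepsilon\to0$, locally uniformly with all derivatives. Lumps and multi-lumps arise in this way.

Up to symmetries, the rogue wave of [5] is (3) with $\psi=(b_1E_\lambda,\,b_2\partial_\lambda E_\lambda)^T$ at $\lambda=1$; see [6]. After a translation it is $2(\ln f)_{xx}$ with

$$
f=(x-12t)^2+4y^2+\tfrac14+K^2+K\cosh 2(x-4t),\qquad K>0. \tag{4}
$$

Its stripes have limiting height $2$, are curved, and drift apart logarithmically. Its height at the origin is $8/(K+\frac12)<16$.

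Our estimates use the quantities

$$
M=(I+G)^{-1},\qquad m_{jk}=(\partial_x^k\psi)^\dagger M\,\partial_x^j\psi .
$$

For a set $Q=\{x\le r,\ |y|\le r,\ t\in J\}$, where $J$ is a compact interval, define

$$
\|\psi_i\|_{k,Q}=\sup_{|y|\le r,\ t\in J}\|\psi_i(\cdot,y,t)\|_{H^k(-\infty,r)},\qquad \|\psi\|_{k,Q}^2=\sum_i\|\psi_i\|_{k,Q}^2 .
$$

**Lemma 1.**

(a) Each derivative $\partial^\alpha U[\psi]$ is a polynomial in the $m_{jk}$, and this polynomial does not depend on $\psi$ or $N$. In particular, $U=2(m_{10}+m_{01}-m_{00}^2)$.

(b) For finite $N$, each $m_{jk}$ is bounded on $\mathbb R^3$.

(c) Definition (3) extends to infinite vectors for which all the norms $\|\psi\|_{k,Q}$ are finite: the solutions given by the finite truncations converge to a smooth solution $U[\psi]$, and (a) holds for it. For each $\ell$ there is $k$ such that $\psi\mapsto U[\psi]$ is continuous from $\|\cdot\|_{k,Q}$ to $C^\ell(Q)$.

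*Proof.* (a) The linear equations for $\psi$ give

$$
G_x=\psi\psi^\dagger,\qquad G_y=\mathrm i(\psi_x\psi^\dagger-\psi\psi_x^\dagger),\qquad G_t=-4(\psi_{xx}\psi^\dagger-\psi_x\psi_x^\dagger+\psi\psi_{xx}^\dagger).
$$

Since $\partial M=-M(\partial G)M$, every first derivative of $m_{jk}$ is a polynomial in the $m$'s. Also $(\ln\tau)_x=m_{00}$.

(b) For all $z\in\mathbb C^N$ and all $p$, the function $s\mapsto z^\dagger\psi(x+s,y,t)$ lies in one fixed finite-dimensional subspace of $L^2(-\infty,0)$. Hence $|z^\dagger\partial_x^k\psi|^2\le C_k\,z^\dagger(I+G)z$. The choice $z=M\partial_x^k\psi$ gives $m_{kk}\le C_k$. Finally, $|m_{jk}|^2\le m_{jj}m_{kk}$.

(c) Regard $G$ as a nonnegative operator on $\ell^2$. On $Q$ we have

$$
\|M-\tilde M\|\le\|G-\tilde G\|\le(\|\psi\|_{0,Q}+\|\tilde\psi\|_{0,Q})\|\psi-\tilde\psi\|_{0,Q},\qquad |\partial_x^j\psi|\le C\|\psi\|_{j+1,Q}.
$$

Thus each $m_{jk}$ depends continuously on $\psi$, uniformly on $Q$. The truncations converge to $\psi$ in every norm, so the claims follow from (a). ∎

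## 3. Rogue waves on a resonance web of stripe solitons

Let $1\le N\le\infty$. Choose $N$ pairwise disjoint, nonempty, finite sets $\Lambda_i\subset\mathbb C_+$, with union $\Lambda$, and constants $c_\lambda\neq0$. Put

$$
\psi_i^0=\sum_{\lambda\in\Lambda_i}c_\lambda\sqrt{2\operatorname{Re}\lambda}\,E_\lambda,\qquad U_0=U[\psi^0]. \tag{5}
$$

We call $U_0$ a *web* if

$$
A=\sum_{\lambda\in\Lambda}\operatorname{Re}\lambda<\infty,\qquad B=\sup_{\lambda\in\Lambda}|\lambda|<\infty,\qquad \sum_{\lambda\in\Lambda}|c_\lambda|<\infty,
$$

and if there is $\kappa\in(0,1]$ such that

$$
\int_{-\infty}^0\Big|\sum_\lambda z_\lambda\sqrt{2\operatorname{Re}\lambda}\,e^{\lambda s}\Big|^2ds\ge\kappa\sum_\lambda|z_\lambda|^2 \tag{6}
$$

for all finitely supported $z$. For finite $N$ these conditions always hold, because the exponentials are linearly independent. For $N=\infty$ they make all the norms in Lemma 1(c) finite.

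Define polytopes, their support functions and spectral regions by

$$
\Delta_i=\operatorname{conv}\big(\{0\}\cup v(\Lambda_i)\big),\qquad h_i(p)=\max_{w\in\Delta_i}w\cdot p,\qquad \Omega_i=\{\mu\in\mathbb C_+:v(\mu)\in\operatorname{int}\Delta_i\}.
$$

**Theorem 1.** Let $U_0$ be a web. Let $\chi\ne0$ have finitely many nonzero components, with $\chi_i\in\mathcal E(\Omega_i)$. Let $n$ be the largest degree of a polynomial coefficient in $\chi$, and put

$$
\delta(\chi)=\min\{\operatorname{dist}(v(\mu),\partial\Delta_i):\ \mu\text{ is an eigenvalue of }\chi_i\}>0 .
$$

Then $U=U[\psi^0+\chi]$ and $U_0$ are bounded together with all their derivatives, and for every $\alpha$

$$
|\partial^\alpha(U-U_0)|\le C_\alpha(1+|p|)^ne^{-\delta(\chi)|p|}\qquad\text{on }\mathbb R^3. \tag{7}
$$

Moreover,

$$
\sup|U_0|\le 8AB/\kappa+8A^2/\kappa^2. \tag{8}
$$

*Proof.* Fix $p$. Let $d$ be the diagonal matrix with entries

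$$
d_i=\Big(1+\sum_{\lambda\in\Lambda_i}|c_\lambda E_\lambda(p)|^2\Big)^{1/2}.
$$

The index $0$ marks quantities belonging to $\psi^0$. By (6) and the disjointness of the $\Lambda_i$,

$$
\|z\|_0^2:=z^\dagger(I+G_0)z=|z|^2+\int_{-\infty}^0|z^\dagger\psi^0(x+s,y,t)|^2ds\ge\kappa|dz|^2 .
$$

Hence $0\le dM_0d\le\kappa^{-1}I$. The Cauchy–Schwarz inequality gives $|d^{-1}\partial_x^k\psi^0|^2\le2AB^{2k}$. Now write

$$
m_{jk}=(d^{-1}\partial_x^k\psi)^\dagger\,(dMd)\,(d^{-1}\partial_x^j\psi). \tag{9}
$$

For $\psi=\psi^0$ this yields $|m^0_{jk}|\le2AB^{j+k}/\kappa$. Lemma 1(a) then gives (8) and the boundedness of all derivatives of $U_0$.

Put $\eta=(1+|p|)^ne^{-\delta(\chi)|p|}$. For each $i$ with $\chi_i\neq0$ we have $d_i\ge ce^{h_i(p)}$ with $c>0$ independent of $p$. If $\mu$ is an eigenvalue of $\chi_i$, the ball of radius $\delta(\chi)$ about $v(\mu)$ lies in $\Delta_i$, so

$$
h_i(p)\ge v(\mu)\cdot p+\delta(\chi)|p|.
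$$

It follows that

$$
|d^{-1}\partial_x^k\chi|\le C_k\eta,\qquad \int_{-\infty}^0|d(p)^{-1}\chi(x+s,y,t)|^2ds\le C^2\eta^2 . \tag{10}
$$

Let $\|z\|^2=z^\dagger(I+G)z$, where $G$ belongs to $\psi^0+\chi$. The triangle inequality in $\ell^2\oplus L^2(-\infty,0)$ and (10) give

$$
\big|\|z\|-\|z\|_0\big|\le C\eta|dz|\le\theta\|z\|_0,\qquad \theta=C\eta/\sqrt\kappa .
$$

Outside a fixed ball we have $\theta\le\frac12$. There

$$
(1+\theta)^{-2}M_0\le M\le(1-\theta)^{-2}M_0,\qquad\text{so}\qquad \|d(M-M_0)d\|\le6\theta/\kappa .
$$

Together with (9) and (10), this gives $|m_{jk}-m_{jk}^0|\le C_{jk}\eta$ outside the ball. Inside the ball the same bound holds by continuity, with a larger constant. Lemma 1(a) now gives (7). ∎

### A web with three stripes

Take $N=1$ and

$$
\psi^0=E_1+E_{1+\mathrm i}+E_{1-\mathrm i}. \tag{11}
$$

With $\xi=x-8t$, direct integration gives

$$
\tau_0=1+e^{2x}\Big\{\tfrac12e^{-8t}+e^{16t}\big[\cosh4y+\tfrac12(\cos2\xi+\sin2\xi)\big]+\tfrac25e^{4t}\sum_\pm e^{\pm2y}\big[2\cos(\xi\pm y)+\sin(\xi\pm y)\big]\Big\}.
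$$

Its shape can be read off as in [10], by comparing $1$ and the three moduli $|E_\lambda|$. Where $1$ and one modulus dominate there is a stripe of height $2$. Where two moduli dominate there is a lump chain. For $t\ll0$ the web has three stripes and two chains. For $t\gg0$ it has two stripes meeting one chain.

The polytope $\Delta$ is the tetrahedron with vertices $0$, $(1,0,-4)$ and $(1,\pm2,8)$. Its interior is

$$
w_1<1,\qquad 6|w_2|-4w_1<w_3<8w_1 .
$$

Hence

$$
\Omega=\{a+\mathrm ib:\ 0<a<1,\ \ 3b^2-2<a^2<1-3|b|+3b^2\}.
$$

In particular $\frac12\in\Omega$. The point $v(\frac12)=(\frac12,0,-\frac12)$ has distance $3/(2\sqrt{53})$ from $\partial\Delta$.

Let $L_n$ be the Laguerre polynomial of degree $n$, and for $R>0$ define

$$
\chi_n=L_n(-\partial_\lambda)E_\lambda\big|_{\lambda=1/2},\qquad U_{n,R}=U[\psi^0+R\chi_n].
$$

For $n=1$ the tau function is again a combination of a positive quadratic function and exponentials:

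$$
\tau=\tau_0+R^2e^{x-t}\big[(x-3t)^2+y^2+1\big]+2R\operatorname{Re}\sum_{\lambda=1,\,1\pm\mathrm i}E_\lambda\overline{E_{1/2}}\left[\frac{1+x-3t-\mathrm iy}{\lambda+\frac12}-\frac1{(\lambda+\frac12)^2}\right].
$$

**Corollary 1.** Over the web (11),

$$
|U_{n,R}-U_0|\le C_{n,R}(1+|p|)^ne^{-3|p|/(2\sqrt{53})}.
$$

The height at the origin is

$$
U_{n,R}(0)=\frac{2(3+R)\big(6+(2n+1)R\big)}{T_n}-\frac{2(3+R)^4}{T_n^2}, \tag{12}
$$

where

$$
T_n=\frac{23}5+R^2+2R\sum_{\lambda=1,\,1\pm\mathrm i}\frac{(\lambda-\frac12)^n}{(\lambda+\frac12)^{n+1}}.
$$

In particular, $U_{n,1}(0)=\frac{20}7n+O(1)$ as $n\to\infty$.

*Proof.* The decay estimate is Theorem 1. On the line $y=t=0$ we have $\psi^0=e^x(1+2\cos x)$ and $\chi_n=L_n(-x)e^{x/2}$. Since $L_n(0)=1$ and $L_n'(0)=-n$, the function $\psi=\psi^0+R\chi_n$ satisfies

$$
\psi(0)=3+R,\qquad \psi_x(0)=3+R(n+\tfrac12).
$$

The identities

$$
\tau_0(0)=\frac{23}5,\qquad \int_0^\infty L_n^2e^{-s}ds=1,\qquad \int_0^\infty L_ne^{-\sigma s}ds=\frac{(\sigma-1)^n}{\sigma^{n+1}}
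$$

give $\tau(0)=T_n$. Substituting in $U=4\operatorname{Re}(\psi_x\bar\psi)/\tau-2|\psi|^4/\tau^2$ gives (12). The sum in $T_n$ is $O((5/13)^{n/2})$, which gives the last claim. ∎

Thus the ratio of the peak to $\sup|U_0|$ is unbounded in this family, although the background and the exponential rate stay fixed.

## 4. The optimal decay rate and the pair of stripe solitons

We now start from exponential localization and ask what it forces.

**Lemma 2.** Let $U$ and $U_0$ be Grammian solutions of finite rank, with tau functions $\tau$ and $\tau_0$ as in (3). Suppose that $|U-U_0|\le Ce^{-\delta|p|}$. Then $g=\ln(\tau/\tau_0)$ satisfies $|g|+|g_x|=O(e^{-\delta'|p|})$ for every $\delta'\in(0,\delta)$.

*Proof.* The difference $W=U-U_0=2g_{xx}$ satisfies

$$
(W_t+W_{xxx})_x+3\big((U+U_0)W\big)_{xx}=3W_{yy},
$$

and $U+U_0$ is bounded by Lemma 1. Put $\alpha=\int W\,dx$ and $\beta=\int xW\,dx$. Test the equation against $1$ and against $x$, multiplied by a cutoff in $x$ and a test function of $(y,t)$, and remove the cutoff. This gives $\alpha_{yy}=0$ and $3\beta_{yy}=-\alpha_t$ in the sense of distributions. Both functions tend to zero as $|y|\to\infty$. Hence $\alpha=0$, and then $\beta=0$.

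Since $g$ and $g_x$ vanish as $x\to-\infty$,

$$
2g=\int_{-\infty}^x(x-s)W(s,y,t)\,ds=-\int_x^\infty(x-s)W(s,y,t)\,ds .
$$

Use the first integral for $x\le0$ and the second for $x\ge0$. In each case $|(s,y,t)|\ge|p|$ and $|x-s|\le|s|$. Therefore the integrand is at most $Ce^{-\delta'|p|}|s|e^{-(\delta-\delta')|s|}$, which gives the bound on $g$. The same argument applies to $g_x$. ∎

**Lemma 3.** Let $F=\sum_\zeta P_\zeta(p)e^{\zeta\cdot p}$ be a finite sum with distinct $\zeta\in\mathbb C^3$ and nonzero polynomials $P_\zeta$. Suppose that $|F|\le Ce^{H(p)}$, where $H$ is Lipschitz and positively homogeneous of degree one. Then $\operatorname{Re}\zeta\cdot p\le H(p)$ for all $\zeta$ and $p$.

*Proof.* Choose $q\in\mathbb R^3$ so that the numbers $e^{\zeta\cdot q}$ are distinct, and let $S$ denote translation by $q$. Fix $\zeta$. Apply to $F$ a high power of $S-e^{\zeta'\cdot q}$ for every $\zeta'\ne\zeta$. This removes all other terms and leaves $\tilde Pe^{\zeta\cdot p}$ with $\tilde P\neq0$. The bound $O(e^{H})$ is preserved because $H$ is Lipschitz. The inequality follows along every ray on which the leading part of $\tilde P$ is nonzero, and then everywhere by continuity. ∎

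**Theorem 2.** Let $U=U[\psi]$ and $U_0=U[\psi^0]$ be Grammian solutions of finite rank with $|U-U_0|\le Ce^{-\delta|p|}$, where $\delta>0$.

(a) Suppose that the vectors $v(\lambda)$, for all eigenvalues $\lambda$ of $\psi^0$, lie in a plane through the origin. Then $U=U_0$.

(b) Suppose that $\psi$ is scalar, and that $\psi^0$ is a web (5) with $N=1$ whose polytope $\Delta$ is three-dimensional. Then $\psi=\omega(\psi^0+\chi)$, where $|\omega|=1$ and $\chi\in\mathcal E(\Omega)$. Moreover, either $\chi=0$ or $\delta(\chi)\ge\delta$.

*Proof.* (a) Let $\nu$ be a unit normal to the plane. Let $H_0(p)$ be the maximum of $\operatorname{Re}\zeta\cdot p$ over the exponents $\zeta$ of $\tau_0$. Each $\operatorname{Re}\zeta$ is a sum of vectors $v(\lambda)$, so $H_0(\pm\nu)=0$. By Lemma 2,

$$
\tau-\tau_0=(e^g-1)\tau_0=O\big(e^{H_0(p)-\delta|p|/2}\big).
$$

By Lemma 3, any exponent $\zeta$ of $\tau-\tau_0$ would satisfy $\pm\operatorname{Re}\zeta\cdot\nu\le-\delta/2$ for both signs. This is impossible, so $\tau=\tau_0$.

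(b) Write $\psi=\sum P_\lambda E_\lambda$ and $\psi^0=\sum\gamma_\lambda E_\lambda$, with $\gamma_\lambda=0$ outside $\Lambda$. We have $\tau_0+|\psi^0|^2\le Ce^{2h(p)}$. Hence Lemma 2 gives, for every $\delta'\in(0,\delta)$,

$$
|\psi|^2-|\psi^0|^2=\partial_x\big[(e^g-1)\tau_0\big]=O\big(e^{2h(p)-\delta'|p|}\big).
$$

The exponent of $E_\lambda\overline{E_\mu}$ determines $\lambda+\bar\mu\neq0$ and $\lambda^2-\bar\mu^2$, and so it determines the pair $(\lambda,\mu)$. Different pairs therefore cannot cancel. Applying Lemma 3 and letting $\delta'\to\delta$, we obtain

$$
P_\lambda\overline{P_\mu}\ne\gamma_\lambda\overline{\gamma_\mu}\quad\Longrightarrow\quad\big(v(\lambda)+v(\mu)\big)\cdot p\le2h(p)-\delta|p|\ \text{ for all }p. \tag{13}
$$

Let $v(\lambda)$ and $v(\mu)$ be nonzero vertices of the same facet of $\Delta$. The inequality in (13) fails when $p$ is the outer normal of that facet, so $P_\lambda\overline{P_\mu}=\gamma_\lambda\overline{\gamma_\mu}$.

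Taking $\mu=\lambda$ shows that the polynomial $P_\lambda$ has constant modulus. Thus $P_\lambda=\omega_\lambda\gamma_\lambda$ for a constant $\omega_\lambda$ of modulus one. Taking $\mu\neq\lambda$ shows that $\omega_\lambda$ is the same at all nonzero vertices of a facet. Any two facets are joined by a chain of adjacent facets, and adjacent facets share a nonzero vertex. So all the $\omega_\lambda$ equal one constant $\omega$. We divide $\psi$ by $\omega$ and put $\chi=\psi-\psi^0$.

Let $\mu$ be an eigenvalue of $\chi$, so that $P_\mu\ne\gamma_\mu$. Take any facet, with unit outer normal $\nu$, and a nonzero vertex $v(\lambda)$ on it. Then

$$
P_\lambda\overline{P_\mu}-\gamma_\lambda\overline{\gamma_\mu}=\gamma_\lambda\overline{(P_\mu-\gamma_\mu)}\ne0 .
$$

By (13), $v(\mu)\cdot\nu\le h(\nu)-\delta$. This holds for every facet, so $v(\mu)$ lies inside $\Delta$ at distance at least $\delta$ from the boundary. ∎

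Part (a) applies to any background with at most two eigenvalues. This includes every pair of stripe solitons and the solution (4). It also applies to any number of parallel stripes, since these have a common value of $b$. No Grammian solution of finite rank is an exponentially localized rogue wave over such a background. The three eigenvalues in (11) are therefore the smallest possible number.

Part (b) shows that Theorem 1 gives all rank-one rogue waves of this kind over a rank-one web. It also shows that, in rank one, every $\chi\neq0$ gives $U\neq U_0$ and the exponent $\delta(\chi)$ in (7) cannot be increased.

## 5. Rogue waves of prescribed shape

The restriction on the eigenvalues of $\chi$ controls the wave at infinity. We now show that it leaves the wave free in bounded regions. The proof uses the classical Hahn–Banach approach to Runge approximation. See [12] for global approximation theorems for the Schrödinger equation.

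Fix $r>0$ and finitely many pairwise disjoint compact intervals $J_1,J_2,\dots$. Put

$$
Q_j=\{x\le r,\ |y|\le r,\ t\in J_j\}.
$$

**Lemma 4.** Let $\mu\in\mathbb C_+$, $k\ge0$ and $\varepsilon>0$. For any functions $\Psi_j\in\mathcal E(\mathbb C_+)$, there is a single $\chi\in\mathcal E(\{\mu\})$ with $\|\chi-\Psi_j\|_{k,Q_j}<\varepsilon$ for every $j$.

*Proof.* Let $X_j=C([-r,r]\times J_j;H^k(-\infty,r))$. The map $\lambda\mapsto E_\lambda\in X_j$ is holomorphic on $\mathbb C_+$. Suppose that continuous linear functionals $l_j$ on $X_j$ satisfy

$$
\sum_jl_j(\chi)=0\qquad\text{for all }\chi\in\mathcal E(\{\mu\}).
$$

By the Hahn–Banach theorem, it suffices to prove that each $l_j$ vanishes on $\mathcal E(\mathbb C_+)$. Equivalently, we must show that each holomorphic function $F_j(\lambda)=l_j(E_\lambda)$ is zero.

All derivatives of $\sum_jF_j$ vanish at $\mu$, so $\sum_jF_j\equiv0$. For $\operatorname{Re}\lambda\ge1$ we also have

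$$
|F_j(\lambda)|\le Ce^{C|\lambda|^2}\max_{t\in J_j}e^{-4t\operatorname{Re}\lambda^3}.
$$

If there is only one interval, we are done. Otherwise let $J_1$ be the earliest. Choose $t_*$ and $\gamma>0$ so that $t\le t_*-\gamma$ on $J_1$ and $t\ge t_*+\gamma$ on the other intervals. Set

$$
\Phi(\lambda)=e^{4t_*\lambda^3}F_1(\lambda)=-e^{4t_*\lambda^3}\sum_{j\ge2}F_j(\lambda).
$$

Use the first expression where $\operatorname{Re}\lambda^3\le0$ and the second where $\operatorname{Re}\lambda^3\ge0$. This gives

$$
|\Phi(\lambda)|\le C\exp\big(C|\lambda|^2-4\gamma|\operatorname{Re}\lambda^3|\big),\qquad \operatorname{Re}\lambda\ge1 .
$$

Consider

$$
\varphi(w)=\Phi(1+w^{2/5})\exp(-w^{9/10}),\qquad \operatorname{Re}w\ge0 .
$$

This function is continuous on the closed half-plane and holomorphic inside it. It is bounded, because $\operatorname{Re}w^{9/10}\ge\cos(9\pi/20)|w|^{9/10}$ and $\frac9{10}>\frac45$. On the positive axis it is $O(\exp(-cw^{6/5}))$ for some $c>0$.

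For each $\sigma>0$, the function $e^{\sigma w}\varphi(w)$ is therefore bounded on the positive axis and on the imaginary axis. The Phragmén–Lindelöf principle in the two quadrants shows that it is bounded in the half-plane. The same principle in the half-plane then gives $|e^{\sigma w}\varphi(w)|\le\sup|\varphi|$. Letting $\sigma\to\infty$, we find $\varphi=0$, and so $F_1=0$. Repeating the argument for the remaining intervals completes the proof. ∎

**Theorem 3.** Let $U_0$ be a web with $N\le\infty$ components and with every $\Omega_i$ nonempty. For each $j$, let $V_j$ be a Grammian solution of finite rank at most $N$, or a limit of such solutions in $C^\infty_{\rm loc}$. For every $\varepsilon>0$ and $\ell\ge0$ there is $\chi$ as in Theorem 1 such that

$$
\big\|U[\psi^0+\chi]-V_j\big\|_{C^\ell([-r,r]^2\times J_j)}<\varepsilon\qquad\text{for every }j .
$$

The eigenvalue of each $\chi_i$ can be fixed in advance anywhere in $\Omega_i$.

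*Proof.* It suffices to treat $V_j=U[\Psi^{(j)}]$. Extend each $\Psi^{(j)}$ by zeros to length $N$. By Lemma 1(c), there are $k$ and $\rho>0$ such that the required estimates follow from

$$
\|\psi^0+\chi-\Psi^{(j)}\|_{k,Q_j}<\rho\qquad\text{for every }j .
$$

If $N$ is finite, put $N'=N$. Otherwise choose a finite $N'$ so large that every $\Psi^{(j)}_i$ with $i>N'$ is zero, and the tail $(\psi_i^0)_{i>N'}$ has norm less than $\rho/2$ on each $Q_j$.

For $i\le N'$ fix $\mu_i\in\Omega_i$. Lemma 4 gives $\chi_i\in\mathcal E(\{\mu_i\})$ with

$$
\|\chi_i-(\Psi_i^{(j)}-\psi_i^0)\|_{k,Q_j}<\frac{\rho}{2N'}\qquad\text{for every }j .
$$

Take $\chi_i=0$ for $i>N'$. The triangle inequality finishes the proof. ∎

**Corollary 2.** Let finitely many points $(x_j,y_j,t_j)$ with distinct times be given, together with heights $H_j>0$ and $\varepsilon>0$. The three-stripe web (11) carries an exponentially localized rogue wave with the following property. At each time $t_j$ it has a spatial local maximum within $\varepsilon$ of $(x_j,y_j)$, whose height is within $\varepsilon$ of $H_j$.

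*Proof.* For $a>0$, take $\psi=R(\partial_\lambda+\frac1{2a})E_\lambda|_{\lambda=a}$. As $R\to\infty$, the solution $U[\psi]$ tends in $C^\infty_{\rm loc}$ to the lump

$$
2\partial_x^2\ln\Big[(x-12a^2t)^2+4a^2y^2+\frac1{4a^2}\Big].
$$

At $t=0$ this lump has a strict maximum $16a^2$ at the origin. Let $V_j$ be its translate to $(x_j,y_j,t_j)$, with $16a^2=H_j$, and apply Theorem 3. A sufficiently close uniform approximation has a local maximum near each strict maximum. To ensure $U\neq U_0$, add one more point with a height greater than $\sup|U_0|+\varepsilon$. ∎

**Corollary 3.** For every $\varepsilon_0>0$ there is a web $U_0$ with $\sup|U_0|<\varepsilon_0$ for which Theorem 3 applies to Grammian solutions of all finite ranks and to their limits.

*Proof.* For $i=1,2,\dots$ take

$$
\Lambda_i=\rho q^i\{1,\,1+\mathrm i,\,1-\mathrm i\},\qquad c_\lambda=2^{-i}\quad(\lambda\in\Lambda_i),
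$$

with $\rho>0$ and $0<q<1$. Since $v(s\lambda)=\operatorname{diag}(s,s^2,s^3)v(\lambda)$ for $s>0$, the region $\Omega_i$ contains $\rho q^i/2$.

The Hermitian form in (6) has entries

$$
\frac{2\sqrt{\operatorname{Re}\lambda\,\operatorname{Re}\lambda'}}{\lambda+\overline{\lambda'}},
$$

which do not depend on $\rho$. Its $3\times3$ diagonal blocks all equal one positive definite matrix, whose least eigenvalue $\kappa_0\le1$ does not depend on $q$. The entries of the block $(i,j)$ have modulus at most $2q^{|i-j|/2}$. By Schur's test, the part outside the diagonal blocks has norm at most $12\sqrt q/(1-\sqrt q)$.

Fix $q$ so that this is at most $\kappa_0/2$. Then (6) holds with $\kappa=\kappa_0/2$. The constants $A$ and $B$ are finite and proportional to $\rho$. By (8), $\sup|U_0|=O(\rho^2)$, and we take $\rho$ small. ∎

On this one background, an exponentially localized rogue wave can imitate the solution (4) during one time interval, the zero solution during a second, and any multi-lump solution during a third.

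## 6. Discussion

We have constructed rogue waves of the reduced equation by adding eigenvalues whose growth vectors lie inside the polytope of a resonance web. The waves return to an exact background exponentially fast in every direction of $(x,y,t)$. Their height is unbounded on a fixed background, as the explicit formula (12) shows. In rank one, the construction gives every Grammian wave with this localization, and the decay rate is optimal.

The change of background from [5] is necessary within the Grammian class, because a pair of stripes supports no such wave. Once a suitable web is present, the number, times, positions and heights of the events can be prescribed to any accuracy. A single weak web of infinite rank accommodates every Grammian shape.

These results have limits. As in [5], the corresponding solutions of Eq. (1) depend on $x$ and $z$ only through $x+z$, so they are localized in the reduced variables and not in all of three-dimensional space. The constants in (7) depend on $\chi$, and Theorem 3 does not bound the size of the wave between the prescribed time intervals. We make no claim about stability.

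Two questions remain open. One is to extend the classification in Theorem 2(b) to higher rank, including backgrounds of three or more non-parallel stripes without lump chains. The other is whether Theorem 2(a) holds for solutions that are not Grammian.

## References

[1] S. V. Manakov, V. E. Zakharov, L. A. Bordag, A. R. Its, V. B. Matveev, Two-dimensional solitons of the Kadomtsev–Petviashvili equation and their interaction, Phys. Lett. A 63 (1977) 205–206.

[2] W. X. Ma, Lump solutions to the Kadomtsev–Petviashvili equation, Phys. Lett. A 379 (2015) 1975–1978.

[3] B. Yang, J. Yang, Pattern transformation in higher-order lumps of the Kadomtsev–Petviashvili I equation, arXiv:2110.00953.

[4] P. Dubard, V. B. Matveev, Multi-rogue waves solutions to the focusing NLS equation and the KP-I equation, Nat. Hazards Earth Syst. Sci. 11 (2011) 667.

[5] X. Zhang, Y. Chen, X. Tang, Rogue wave and a pair of resonance stripe solitons to a reduced generalized (3+1)-dimensional KP equation, arXiv:1610.09507.

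[6] Y. A. Stepanyants, D. V. Zakharov, V. E. Zakharov, Lump interactions with plane solitons, arXiv:2108.06071.

[7] J. Rao, K. W. Chow, D. Mihalache, J. He, Completely resonant collision of lumps and line solitons in the Kadomtsev–Petviashvili I equation, Stud. Appl. Math. 147 (2021) 1007.

[8] L. Guo, A. Chabchoub, J. He, Higher-order rogue wave solutions to the Kadomtsev–Petviashvili 1 equation, Physica D 426 (2021) 132990.

[9] J. Rao, J. He, B. A. Malomed, Resonant collisions between lumps and periodic solitons in the Kadomtsev–Petviashvili I equation, J. Math. Phys. 63 (2022) 013510.

[10] C. Lester, A. Gelash, D. Zakharov, V. Zakharov, Lump chains in the KP-I equation, Stud. Appl. Math. 147 (2021); arXiv:2102.07038.

[11] A. Nakamura, A bilinear N-soliton formula for the KP equation, J. Phys. Soc. Jpn. 58 (1989) 412.

[12] A. Enciso, D. Peralta-Salas, Approximation theorems for the Schrödinger equation and quantum vortex reconnection, arXiv:1905.02467.
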